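\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that expanders are covered by few Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glebov, Krivelevich and Szab\'o proved that an $n^\alpha$-expander with maximum degree $\Delta$ and $h$ edge-disjoint Hamilton cycles can be covered by $h+28000(\Delta-2h)/\alpha^4$ Hamilton cycles. They deduced that $(1+o(1))np/2$ Hamilton cycles typically cover $G(n,p)$ when $p\ge n^{\alpha-1}$. We give short, self-contained proofs of both theorems, using no earlier result on Hamiltonicity, linking or packing. The proofs replace $28000/\alpha^4$ by $4$, and work for logarithmic expansion and for all $p\gg \ln n/n$. The main point is that the sets satisfying the conclusion of P\'osa's lemma are closed under unions.
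\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton cover} of a graph $G$ is a family of Hamilton cycles of $G$ that together contain every edge. Its size is at least $\Delta(G)/2$.

For a vertex set $A$, let $N[A]$ consist of $A$ and all neighbours of its vertices, and let $N(A)=N[A]\setminus A$. A graph is \emph{$\ell$-joined} if there is an edge between any two disjoint sets of at least $\ell$ vertices each. Following \cite{GKS}, an $n$-vertex graph is an \emph{$s$-expander} if it is $\frac{n\ln s}{3000\ln n}$-joined and
\[
|N(A)|\ge s|A|\qquad\text{whenever}\qquad |A|\le \frac{4n\ln s}{s\ln n}.
\]

\begin{theorem}\label{thm:exp}
Let $n$ be larger than some absolute constant, let $32\ln n\le s\le n$, and let $G$ be an $s$-expander on $n$ vertices.
\begin{enumerate}
\item[(i)] Every matching of $G$ is contained in the union of two Hamilton cycles.
\item[(ii)] If $G$ has $h\ge0$ edge-disjoint Hamilton cycles, then it has a Hamilton cover of size at most $h+4(\Delta(G)-2h)$.
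\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gnp}
If $np/\ln n\to\infty$, then asymptotically almost surely (a.a.s.) $G(n,p)$ has a Hamilton cover of size at most $(1+o(1))np/2$.
\end{theorem}

\subsection*{Previous results}
Glebov, Krivelevich and Szab\'o \cite{GKS} proved Theorem~\ref{thm:exp} for $s=n^\alpha$ with $\alpha\in(0,1]$ fixed.\footnote{The restriction $\alpha\le1$ is implicit in their theorem and explicit in their lemmas. For $\alpha>1$ and large $n$, the expansion condition is vacuous and $G$ may have an isolated vertex.} They need $14000/\alpha^4$ cycles in (i), and have $28000/\alpha^4$ in place of $4$ in (ii). Using the packing theorem of Knox, K\"uhn and Osthus \cite{KKO}, they deduced Theorem~\ref{thm:gnp} for $p\ge n^{\alpha-1}$, and they conjectured it in the range above.

More is now known for random graphs. Ferber, Kronenberg and Long \cite{FKL} obtained the asymptotic bound for $p\gg\ln^2n/n$. The exact value $\lceil\Delta/2\rceil$ was established by Hefetz, K\"uhn, Lapinskas and Osthus \cite{HKLO} for $\ln^{117}n/n\le p\le1-n^{-1/8}$. Dragani\'c, Glock, Munh\'a Correia and Sudakov \cite{DGMS} extended this down to $p=C\ln n/n$, and Dragani\'c and Krivelevich \cite{DK} down to the Hamiltonicity threshold. Asymptotically optimal covers of regular spectral expanders are given in \cite{DKLMPS}.

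\subsection*{What is new}
The main contribution is the proof. To my knowledge the constants and the range of $s$ in Theorem~\ref{thm:exp} are also new. The statement of Theorem~\ref{thm:gnp} is known, and we do not reprove the exact results above.

The proof in \cite{GKS} joins most of a matching into one path in several rounds. It then applies a Hamiltonicity theorem of Hefetz, Krivelevich and Szab\'o \cite{HKS} to an expanding part of the remainder, absorbs the other vertices by rotations that rely on a further lemma of \cite{HKS}, and iterates on the edges lost along the way. The shortest later route to Theorem~\ref{thm:gnp} that I know is the one in \cite[Section~2]{DGMS}. It uses a packing theorem and a lemma that extends linear forests to Hamilton cycles in $G(n,p)$. That lemma and its analogue in \cite{DK} rest on linking theorems of Friedman--Pippenger type and on the Hamilton-connectedness theorems of \cite{HKS} and \cite{DMMPS}, respectively.

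Here a deterministic extension lemma (Lemma~\ref{lem:ext}) is proved from scratch by one longest-path argument. There is no linking stage, and no prescribed edge is lost. The new ingredient is the union argument in Lemma~\ref{lem:seg}. It replaces the analysis of good pivots, the auxiliary graphs and the averaging over pairs of segments in \cite{HKS,GKS}.

Several ideas are borrowed. Rotations are due to P\'osa \cite{Posa}. Finding unbroken segments and then rotating the two ends separately is the strategy of \cite{HKS}. Pivots are restricted in order to protect prescribed edges in, for example, \cite{GKS,AF}. Splitting a matching at random is suggested in \cite{DGMS}. Building linear forests from matchings between the parts of a vertex partition is a known device; see \cite{FKL} and \cite[Section~1.1]{FFJ}.

\subsection*{Tools}
We use only the following textbook facts.
\begin{itemize}
\item The edges of a graph of maximum degree at most $D$ split into $2D$ matchings (greedy colouring), and into $D$ matchings if the graph is bipartite (K\H{o}nig).
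\item If $X$ is a sum of independent indicators, $\mu=\mathbb EX$ and $0<\delta<1$, then $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ and $\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$ (Chernoff).
\item If $X$ is a sum of independent variables $X_i\in[0,a_i]$ and $x>0$, then $\Pr[X\le\mathbb EX-x]\le\exp(-2x^2/\sum a_i^2)$ (Hoeffding).
\end{itemize}

\section{Extending a linear forest to a Hamilton cycle}

For a path $Q$, let $N_Q[X]$ consist of $X$ and the neighbours along $Q$ of its vertices, so that $|N_Q[X]|\le3|X|$. In an $\ell$-joined graph,
\begin{equation}\label{eq:joined}
\text{if $|X|\ge\ell$, then fewer than $\ell$ vertices lie outside $N[X]$.}
\end{equation}

Let $Q=v_1\dots v_m$ be a path in $G$, with \emph{free end} $v_1$ and \emph{fixed end} $v_m$. If $v_1v_j\in E(G)$ and $j\ge3$, the \emph{rotation with pivot $v_j$} produces the path
\[
v_{j-1}v_{j-2}\dots v_1v_jv_{j+1}\dots v_m,
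\]
with free end $v_{j-1}$. It preserves the vertex set and the fixed end. It deletes just one edge, and \emph{this edge joins the pivot to the new free end}.

\begin{lemma}[P\'osa]\label{lem:posa}
Let $Q$ be a path with a chosen free end, and let $U\subseteq V(Q)$. Let $R_i$ be the set of free ends obtainable from $Q$ by at most $i$ rotations with pivots in $U$. Then $N[R_i]\cap U\subseteq N_Q[R_{i+1}]$.
\end{lemma}

\begin{proof}
Let $u\in N[R_i]\cap U$. We may assume $u\notin N_Q[R_i]$. Then $u$ is adjacent to the free end of a path $Q'$ obtained by at most $i$ such rotations. Every edge deleted by these rotations has an end in $R_i$, so the edges of $Q$ at $u$ survive in $Q'$. As $u$ is the free end of neither path, it has the same degree, and hence the same neighbours, on both. Rotating $Q'$ with pivot $u$ puts one of these neighbours in $R_{i+1}$.
\end{proof}

The next lemma says that the pivots on a single segment suffice to rotate almost any end. It is important that the exceptional set $Z$ does not depend on the path $Q$.

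\begin{lemma}\label{lem:seg}
Let $G$ be $\ell$-joined, let $I$ be a path in $G$, and let $U$ be a set of at least $7\ell$ internal vertices of $I$. There is a set $Z$ of fewer than $\ell$ vertices with the following property. If a path $Q$ contains $I$ as a subpath and has its free end outside $Z$, then at least $\ell$ free ends are obtainable from $Q$ by sequences of rotations with pivots in $U$.
\end{lemma}

\begin{proof}
Call $X\subseteq V(G)$ \emph{closed} if $N[X]\cap U\subseteq N_I[X]$, and \emph{small} if $|X|<\ell$. A union of closed sets is closed. If $X$ is closed and not small, then $3|X|\ge|N[X]\cap U|>6\ell$ by \eqref{eq:joined}, so $|X|>2\ell$. Hence the union of two small closed sets is again small. By induction, the union $Z$ of all small closed sets is small.

Given $Q$, let $R$ be the set of all obtainable free ends, including the initial one. Lemma~\ref{lem:posa} gives $N[R]\cap U\subseteq N_Q[R]$. Each vertex of $U$ has the same two neighbours on $Q$ as on $I$, so $R$ is closed. Since $R\not\subseteq Z$, it is not small.
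\end{proof}

A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{lemma}\label{lem:ext}
Let $\ell,t$ be positive integers, and let $\lambda\ge1$ satisfy $\lambda^t\ge\ell$. Let $G$ be $\ell$-joined, and let $W\subseteq V(G)$ satisfy $|W|\ge60t\ell$ and
\begin{equation}\label{eq:expand}
|N[A]\cap W|\ge3\min\{\lambda|A|,\ell\}\qquad\text{for all }A\subseteq V(G).
\end{equation}
Then every linear forest $F$ in $G-W$ is contained in a Hamilton cycle of $G$.
\end{lemma}

\begin{proof}
Add isolated vertices to make $F$ spanning. Call a path or cycle \emph{admissible} if it contains every edge of $F$ that meets its vertex set. A single vertex of $W$ is an example. Let $P$ be a longest admissible path, and put $S=V(P)$. No edge of $F$ meets $W$, so rotations with pivots in $W$ preserve admissibility. By maximality, no end of an admissible path with vertex set $S$ has a neighbour in $W\setminus S$.

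\smallskip
\emph{Step 1: few rotations give many ends.}
Take any admissible path with vertex set $S$, choose either end as free, and apply Lemma~\ref{lem:posa} with $U=W\cap S$. Since $N[R_i]\cap W\subseteq S$, we get
\[
3|R_{i+1}|\ge|N[R_i]\cap W|.
\]
By \eqref{eq:expand} and induction, $|R_i|\ge\min\{\lambda^i,\ell\}$. Thus $|R_t|\ge\ell$, and \eqref{eq:joined} gives $|N[R_t]\cap W|>|W|-\ell\ge59t\ell$. In particular,
\[
|W\cap S|>54t\ell\qquad\text{and}\qquad|R_{t+1}|>6t\ell .
\]

\smallskip
\emph{Step 2: there is an admissible cycle with vertex set $S$.}
Choose $6t$ vertex-disjoint subpaths of $P$, called \emph{segments}, each containing $9\ell$ vertices of $W$. Apply Lemma~\ref{lem:seg} to each segment, taking $U$ to be its internal vertices in $W$; there are at least $9\ell-2\ge7\ell$ of these. The union $Z^*$ of the resulting exceptional sets has fewer than $6t\ell$ vertices.

By Step 1, at most $t+1$ rotations with pivots in $W$ move one end of $P$ outside $Z^*$. Fix this new end and do the same with the other end. We obtain an admissible path $P'$ on $S$ with both ends outside $Z^*$. At most $2t+2\le4t$ edges were deleted, so at least two segments are still subpaths of $P'$.

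Temporarily remove an edge $e$ of $P'$ lying between two such segments. This leaves two disjoint paths, each containing a segment. Regard their ends on $e$ as fixed, so that their free ends are outside $Z^*$. By Lemma~\ref{lem:seg}, rotations with pivots in $W$ give each path at least $\ell$ possible free ends. These two sets of ends are disjoint, so some edge $f$ of $G$ joins them. The two corresponding rotated paths, together with $e$ and $f$, form a cycle $C$ on $S$. Every edge of $P'$ missing from $C$ meets $W$, so $C$ is admissible.

\smallskip
\emph{Step 3: $S=V(G)$.}
Suppose not. Then $V(G)\setminus S$ is a nonempty union of components of $F$. Let $X\ne\emptyset$ be the set of their ends, counting isolated vertices as ends, so that $W\setminus S\subseteq X$. If no edge joined $X$ to $W\cap S$, we would have $N[X]\cap W\subseteq X$, and also $|X|<\ell$ because $G$ is $\ell$-joined. This contradicts \eqref{eq:expand}.

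So there is an edge $wx$ with $w\in W\cap S$ and $x\in X$. Delete an edge of $C$ at $w$, and append $wx$ followed by the component of $F$ with end $x$. The result is an admissible path longer than $P$, a contradiction. Hence $C$ is a Hamilton cycle, and being admissible it contains $F$.
\end{proof}

\section{Expanders: proof of Theorem~\ref{thm:exp}}

Write $s=n^\alpha$, where $1/\ln n\le\alpha\le1$, and put
\[
g=4\alpha n/s,\qquad \ell=\lceil\alpha n/3000\rceil,\qquad t=\lceil2/\alpha\rceil,\qquad\lambda=s/12 .
\]
Then $G$ is $\ell$-joined, and $|N(A)|\ge s|A|$ whenever $|A|\le g$. We have $g\ge4$, since $(\ln x)/x$ decreases for $x\ge e$. For large $n$ we also have $\ell\le\alpha n/2000$, $t\le3/\alpha$ and $\lambda\ge\sqrt s$. Therefore $60t\ell\le n/4$ and $\lambda^t\ge n\ge\ell$.

(i) Let $M$ be a matching. Colour each component of the graph $(V(G),M)$ red or blue, independently and uniformly. Each component has at most two vertices. So by Hoeffding's inequality, with $\sum a_i^2\le2|T|$, a given colour occupies less than a quarter of a given vertex set $T$ with probability at most $e^{-|T|/16}$. Apply this to $T=V(G)$ and to all $T=N(A)$ with $1\le|A|\le g$. Since $s\ge32\ln n$, the total failure probability is at most
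\[
2e^{-n/16}+2\sum_{a\ge1}n^ae^{-sa/16}\le2e^{-n/16}+2\sum_{a\ge1}n^{-a}<1 .
\]
Thus there is a colouring in which each colour class $W$ satisfies $|W|\ge n/4\ge60t\ell$ and
\[
|N[A]\cap W|\ge s|A|/4=3\lambda|A|\qquad\text{whenever }|A|\le g.
\]
A larger set $A$ has a subset of size $\lfloor g\rfloor\ge g/2$, so $|N[A]\cap W|\ge sg/8=\alpha n/2\ge3\ell$. Hence Lemma~\ref{lem:ext} applies to both colour classes. The red edges of $M$ avoid the blue class, so they lie on one Hamilton cycle. Likewise the blue edges lie on one Hamilton cycle.

(ii) The edges outside the $h$ given cycles form a graph of maximum degree $\Delta(G)-2h$. Split them into $2(\Delta(G)-2h)$ matchings and apply (i) to each. \qed

\section{Random graphs: proof of Theorem~\ref{thm:gnp}}

We apply Lemma~\ref{lem:ext} directly, so no packing theorem is needed. Fix a prime $k\ge5$, and fix a partition of the vertices into parts $V_i$, $i\in\mathbb Z_k$, each of size $m=\lfloor n/k\rfloor$ or $m+1$. Put
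\[
\lambda=\ln n,\qquad t=\Bigl\lceil\frac{\ln n}{\ln\ln n}\Bigr\rceil,\qquad
\ell=\Bigl\lfloor\frac m{60t}\Bigr\rfloor,\qquad
D=\Bigl\lfloor\Bigl(1+\frac1k\Bigr)\frac{np}k\Bigr\rfloor .
\]
Then $\lambda^t\ge\ell$ and $|V_i|\ge60t\ell$. A.a.s.\ $G=G(n,p)$ has the following three properties.

\smallskip
(a) \emph{Every vertex has at most $D$ neighbours in each part.} By Chernoff's bound, this fails for a given vertex and part with probability $e^{-\Omega(np)}=o(1/n)$.

\smallskip
(b) \emph{$G$ is $\ell$-joined.} The failure probability is at most
\[
\binom n\ell^2e^{-p\ell^2}\le\exp\bigl(\ell\,(2\ln(en/\ell)-p\ell)\bigr)=o(1),
\]
because $\ln(en/\ell)=O(\ln\ln n)$ while $p\ell/\ln\ln n\to\infty$.

\smallskip
(c) \emph{Each part $W=V_i$ satisfies \eqref{eq:expand}.} By monotonicity it suffices to consider sets $A$ of size $a$ with $1\le a\le\lceil\ell/\lambda\rceil$. The variable $|N[A]\cap W|$ is a sum of independent indicators. For large $n$, its mean is at least
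\[
m\bigl(1-(1-p)^a\bigr)\ge\tfrac12m\min\{pa,1\}\ge16a\lambda,
\]
because $mp/\lambda\to\infty$ and $a\lambda\le\ell+\lambda=o(m)$. By Chernoff's bound, it is less than $8a\lambda$ with probability at most $e^{-2a\lambda}=n^{-2a}$. The total failure probability is at most $k\sum_{a\ge1}n^{-a}=o(1)$.

\smallskip
By (b), (c) and Lemma~\ref{lem:ext}, every linear forest that avoids some part lies in a Hamilton cycle. It remains to cover $E(G)$ by such forests.

By (a) and K\H{o}nig's theorem, the edges between any two parts split into $D$ matchings, which we number from $1$ to $D$. For $1\le j\le(k-1)/2$, the sequence
\[
V_{3j},\ V_{4j},\ \dots,\ V_{(k+1)j}
\]
lists every part except $V_{2j}$ exactly once. For each $r\le D$, take the union of the $r$th matchings between consecutive parts of this sequence. In this union each vertex has at most one neighbour in the preceding part, at most one in the following part, and no others. So it is a linear forest avoiding $V_{2j}$.

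Any two distinct indices differ by $\pm j$ for some $1\le j\le(k-1)/2$. Hence these $(k-1)D/2$ forests cover all edges between distinct parts, except for the index pairs $\{j,2j\}$ and $\{2j,3j\}$. Since $2$ and $3$ are invertible modulo $k$, each index lies in at most four of these pairs. The uncovered edges, including those inside the parts, therefore form a graph of maximum degree at most $5D$. Split them into $10D$ matchings. An edge meets at most two parts, so each matching splits further into three matchings that avoid $V_0$, $V_1$ and $V_2$, respectively.

Thus a.a.s.\ $G$ has a Hamilton cover of size at most
\[
\Bigl(\frac{k-1}2+30\Bigr)D\le\Bigl(1+\frac{59}k\Bigr)\Bigl(1+\frac1k\Bigr)\frac{np}2 .
\]
As the prime $k$ can be arbitrarily large, the theorem follows. \qed

\end{document}
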